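\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\PP{{\mathscr P}}
\def\HH{{\mathscr H}}
\def\FF{{\mathcal F}}
\def\Wb{{\overline W}}
\def\Des{\mathrm{Des}}
\def\Ind{\mathrm{Ind}}
\def\ev{\mathrm{ev}}
\def\Span{\mathrm{Span}}
\def\diff{\setminus}
\def\tH{\widetilde H}

\begin{document}

\title{Apartments, ribbons, and shellings for Shephard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

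\begin{abstract}
Orlik, Reiner, and Shepler compared the Milnor fiber complex of a Shephard group with a Tits building, and asked whether it retracts onto a Coxeter complex and whether it is lexicographically shellable. We answer both questions affirmatively. The complex embeds in a spherical building, and it satisfies a Solomon--Tits theorem: its top homology is generated by one apartment, subject to one relation for each generator of the group. It follows that Solomon's decomposition of the group algebra by Young symmetrizers holds for all Shephard groups. We also extend Coxeter length to these groups so that the $q$-Eulerian distribution gives the graded multiplicities of Miller's ribbon representations.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the structure that survives when a real regular polytope is replaced by a complex one. We begin with the real picture, then describe what was known over $\CC$ and what we add.

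The Coxeter complex of a finite Coxeter group is a shellable sphere whose fundamental class is the signed sum of the group elements. Solomon~\cite{Solomon} multiplied signed and unsigned sums over complementary parabolic subgroups, and proved that the left ideals generated by these products decompose the group algebra. The summands are the \emph{ribbon representations}, and they are afforded by the top homology groups of the type-selected subcomplexes. Their graded multiplicities in the coinvariant algebra count group elements by descent set and length.

The symmetry groups of regular complex polytopes are the \emph{Shephard groups}. Orlik~\cite{Orlik} showed that the flag complex $\Delta$ of such a polytope is a deformation retract of a Milnor fiber, and is Cohen--Macaulay. Orlik, Reiner, and Shepler~\cite{ORS} suggested that $\Delta$ should be related to the Coxeter complex with the same unlabeled vertices and edges in its diagram as a building is related to an apartment. They asked whether that Coxeter complex is a type-preserving retract of $\Delta$, and whether the polytope is lexicographically shellable \cite[Questions 16 and 17]{ORS}. They treated the generalized cross-polytopes.

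Miller~\cite{Miller} introduced ribbon representations for Shephard groups. He showed by M\"obius inversion that their sum is isomorphic to the regular representation, and found a determinant for their graded multiplicities in the coinvariant algebra. He also verified by computer that $\Delta$ is shellable. His decomposition comes without generators, and he posed the problem of interpreting the determinant as an Eulerian distribution~\cite[\S12]{Miller}.

We address all of these problems through one construction. An element of the associated Coxeter group can be lifted to the Shephard group by reading a reduced word in the complex generators. These lifts form a sphere in $\Delta$, whose translates we call \emph{apartments}. The main geometric observation is that the sphere $S^{2n-1}$ contains two copies of $\Delta$, and that the linking spheres of the chambers of one are the apartments of the other. Alexander duality then gives a presentation of the top homology, from which Solomon's theorem follows with its original formula. Next we embed $\Delta$ in a building, which gives the retraction, and we construct the lexicographic shellings by hand. Finally we define a length function. Theorem~\ref{Main} collects the results.

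The arguments for homology and length treat all Shephard groups at once, given the cited theorems and, for length, a shelling. The embedding and the shellings use the classification. In particular, we do not obtain the classification-free shelling requested in~\cite[\S13.3]{Miller}.

\tableofcontents

\section{Shephard systems and apartments}\label{Sec:Setup}

Let $\PP$ be a nonstarry regular complex polytope in an $n$-dimensional unitary space $V$, and let $W$ be its symmetry group; see~\cite{Coxeter}. Put $I=\{1,\ldots,n\}$. A base flag gives distinguished generators $r_1,\ldots,r_n$, and the defining relations of $W$ are recorded by its symbol
\[p_1[q_1]p_2\cdots p_{n-1}[q_{n-1}]p_n.\]
Thus $r_j$ has order $p_j$, the generators $r_j,r_{j+1}$ satisfy the braid relation of length $q_j$, and other pairs commute. Apart from the real groups and those of rank at most $2$, the list consists of the groups $G(r,1,n)$ and
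\[G_{25}=3[3]3[3]3,\qquad G_{26}=3[3]3[4]2,\qquad G_{32}=3[3]3[3]3[3]3.\]

The following notation and facts are used throughout.
\begin{itemize}
\item $W_J=\langle r_j: j\in J\rangle$ for $J\subseteq I$. It is a product of Shephard groups, with the evident presentation.
\item $\Delta=\Delta(W)$ is the flag complex of $\PP$. Its faces of type $T\subseteq I$ are the cosets $gW_{I\diff T}$, so its chambers are the elements of $W$. The link of $W_J$ is $\Delta(W_J)$, where the complex of a product is the join of the complexes of the factors~\cite[Lemma 12]{ORS}.
\item $\Delta_T$ is the subcomplex of faces whose type is contained in $T$. Since $\Delta$ is Cohen--Macaulay over $\ZZ$~\cite{Orlik}, so is $\Delta_T$~\cite[Thm.~11.13]{Bjorner}. The \emph{ribbon representation} $\chi^T=\tH_{|T|-1}(\Delta_T;\CC)$ therefore satisfies
\begin{equation}\label{Hopf}
\chi^T=\sum_{J\subseteq T}(-1)^{|T\diff J|}\,\Ind_{W_{I\diff J}}^W 1.
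\end{equation}
\item $\Wb$ is the finite Coxeter group obtained by replacing every $p_j$ with $2$. It has generators $s_j$, length function $\ell_0$, longest element $w_0$, and Coxeter complex $\Sigma$.
\item $S=\CC[V]$, and $S/S^W_+$ is the coinvariant algebra.
\end{itemize}

For $u\in\Wb$ with reduced word $s_{j_1}\cdots s_{j_k}$, put $\dot u=r_{j_1}\cdots r_{j_k}$. This is independent of the word, because the $r_j$ satisfy the braid relations. The lift of $us_j$ is $\dot u r_j^{\pm1}$, so
\[\iota:\Sigma\longrightarrow\Delta,\qquad u\Wb_J\longmapsto \dot uW_J\]
is a well-defined type-preserving simplicial map.

\begin{definition}
An \emph{apartment} of $\Delta$ is a translate $g\,\iota(\Sigma)$ with $g\in W$. For $J,T\subseteq I$, set
\[a_J=\sum_{g\in W_J}g,\qquad b_J=\sum_{u\in \Wb_J}(-1)^{\ell_0(u)}\,\dot u,\qquad c_T=b_T\,a_{I\diff T}.\]
We write $a_j$ for $a_{\{j\}}$ and $b$ for $b_I$, and call $c_T$ a \emph{Young symmetrizer}.
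\end{definition}

Orient each simplex by listing its vertices in order of type. The top chain group of $\Delta$ is then $\ZZ W$, and $b$ is the image under $\iota$ of the fundamental cycle of $\Sigma$.

Given a total order on $W$, define
\[\Des(w)=\{j\in I: w\text{ is not the first element of }w\langle r_j\rangle\}.\]
The order is a \emph{shelling} of $\Delta$ precisely when every $w$ is the first element of $wW_{I\diff\Des(w)}$. Write $\mathbf t^T=\prod_{j\in T}t_j$.

\begin{theorem}\label{Main}
For every Shephard group $W$ the following hold.
\begin{enumerate}[\rm(i)]
\item\label{M:Tits} The map $x\mapsto xb$ induces an isomorphism of $\ZZ W$-modules
\[\ZZ W\Big/\sum_{j\in I}\ZZ W a_j\ \longrightarrow\ \tH_{n-1}(\Delta;\ZZ).\]
\item\label{M:Solomon} $\tH_{|T|-1}(\Delta_T;\ZZ)\cong \ZZ Wc_T$ for all $T\subseteq I$, and $\QQ W=\bigoplus_{T\subseteq I}\QQ Wc_T$.
\item\label{M:Building} $\Delta$ has a type-preserving embedding in a building of type $\Wb$, which takes apartments to apartments. There is a type-preserving simplicial map $\rho:\Delta\to\Sigma$ with $\rho\circ\iota=\mathrm{id}$.
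\item\label{M:CL} The face lattice of $\PP$ is CL-shellable.
\item\label{M:Eul} For any shelling of $\Delta$, the function $\ell$ of Definition~\ref{Def:Length} satisfies
\[\sum_{w\in W}\mathbf t^{\Des(w)}q^{\ell(w)}=\sum_{T\subseteq I}\mathbf t^T\sum_{k\ge0}\big\langle\chi^T,(S/S_+^W)_k\big\rangle\, q^k.\]
If $W$ is real and the shelling extends Bruhat order, then $\ell$ is Coxeter length.
\end{enumerate}
\end{theorem}

Buildings are not required to be thick. The right side in~\eqref{M:Eul} is the series $W(\mathbf t,q)$ that is evaluated as a determinant in~\cite[\S12.2]{Miller}.

\section{Apartments are linking spheres}

In this section we prove Theorem~\ref{Main}\eqref{M:Tits}. The link between $W$ and $\Wb$ is provided by their orbit spaces.

Let $V_0$ be the Euclidean reflection representation of $\Wb$. Identify $\Sigma$ with its unit sphere, let $C\subset\Sigma$ be the closed fundamental chamber, and fix $c$ in the interior of $C$. Put $B=(V_0\oplus iV_0)/\Wb$, and let $B^\circ$ be the image of the points with trivial stabilizer. The group $\pi_1(B^\circ,c)$ is the Artin group of $\Wb$. Its generator $\sigma_j$ is represented by any path from $c$ to $s_jc$ whose real part crosses only the $j$th wall, once, at a moment when the imaginary part is strictly on the same side of that wall as $C$.

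\begin{theorem}[Orlik--Solomon {\cite[Thm.~2.25]{OS}}; see also {\cite[Thm.~2.27]{BMR}}]\label{OS}
There is a map $\pi:V\to B$ that induces a homeomorphism $V/W\to B$ and has the following properties.
\begin{enumerate}[\rm(a)]
\item $V^\circ:=\pi^{-1}(B^\circ)$ is the complement of the reflecting hyperplanes.
\item $\pi(tv)=t^{d/2}\pi(v)$ for $t>0$. Here $d$ is the smallest degree of $W$, and scalars act on $B$ through $V_0\oplus iV_0$.
\item The monodromy of the covering $V^\circ\to B^\circ$ sends $\sigma_j$ to $r_j$, up to an automorphism of $W$.
\end{enumerate}
\end{theorem}

An automorphism does not affect the statement to be proved, so we assume that $\sigma_j\mapsto r_j$.

We will use the usual extension principle for branched coverings. Let $h:X\to B$ be continuous. Suppose that $X_0\subset X$ is dense and that every point of $X$ has a basis of neighborhoods meeting $X_0$ in connected sets. Then a lift of $h|_{X_0}$ to $V$ extends continuously to $X$. Indeed, the preimage of a small neighborhood of $h(x)$ is a disjoint union of small neighborhoods of finitely many points, and a connected set lifts into just one of them.

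Let $\Omega\subset V$ be the preimage under $\pi$ of the image of the unit sphere of $V_0\oplus iV_0$. By~(b), radial projection identifies $\Omega$ with $S^{2n-1}$. The simplices $C$ and $iC$ embed in $B$. Put
\[K=\pi^{-1}(C),\qquad K'=\pi^{-1}(iC).\]
By the extension principle, $C$ has a lift $\widetilde C$ through the base point, and $K$ is the union of its translates. If a point of $C$ has stabilizer $\Wb_J$, then the local fundamental group of $B^\circ$ there is generated by the $\sigma_j$ with $j\in J$. The corresponding point of $\widetilde C$ thus has stabilizer $W_J$. Hence $K$ is a geometric realization of $\Delta$. So is $K'$, because multiplication by $e^{i\theta}$ preserves $B^\circ$.

\begin{lemma}\label{Retract}
$K$ is a deformation retract of $\Omega\diff K'$.
\end{lemma}

\begin{proof}
For a unit vector $x+iy$ with $x\ne0$, set
\[h_t(x+iy)=\frac{x+(1-t)iy}{|x+(1-t)iy|}\qquad(0\le t\le1).\]
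This homotopy commutes with $\Wb$, and for $t<1$ it does not change stabilizers. It therefore lifts to $((\Omega\diff K')\cap V^\circ)\times[0,1)$. The reflecting hyperplanes have real codimension $2$, so the lift extends to $(\Omega\diff K')\times[0,1]$. At $t=1$ it takes values in $K$. It fixes $K$ pointwise, since $h_t$ fixes $C$ and the fibers of $\pi$ are finite.
\end{proof}

Take an interior point of a chamber of $K'$, lying over $iy$ with $y$ interior to $C$. The points
\[\frac{x+iy}{|x+iy|}\qquad(x\in V_0,\ |x|\le 1)\]
have trivial stabilizer. They lift to an $n$-disk in $\Omega$ that meets $K'$ only at the chosen point, and does so transversally. The boundary of this disk is parametrized by $x\in\Sigma$. We call it a \emph{linking sphere}.

\begin{lemma}\label{Linking}
The retraction of Lemma~\ref{Retract} takes each linking sphere to a map $\Sigma\to K$ of the form $g\,\iota$ with $g\in W$.
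\end{lemma}

\begin{proof}
The image of $x\in\Sigma$ lies over the $\Wb$-orbit of $x$. So each chamber $uC$ is carried onto a chamber $g_u\widetilde C$.

Suppose that $\ell_0(us_j)>\ell_0(u)$. Then $y$ is on the same side as $uC$ of the wall between $uC$ and $us_jC$. Consider the following path from $uc$ to $us_jc$. First run the homotopy backward to reach the linking sphere, then move the real part across that wall, and then run the homotopy forward. After translation by $u^{-1}$, this path represents $\sigma_j$. Hence $g_{us_j}=g_ur_j$. By induction $g_u=g\dot u$, where $g$ corresponds to the identity of $\Wb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}\eqref{M:Tits}]
Let $L$ be the $(n-2)$-skeleton of $K'$. The open chambers of $K'$ form a closed submanifold of $\Omega\diff L$ of codimension $n$, with contractible components. So $H_n(\Omega\diff L,\Omega\diff K')$ is generated by the disks constructed above. In the exact sequence
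\[H_n(\Omega\diff L,\Omega\diff K')\longrightarrow \tH_{n-1}(\Omega\diff K')\longrightarrow \tH_{n-1}(\Omega\diff L),\]
the last group is $\tH^{n-1}(L)=0$ by Alexander duality. Thus linking spheres generate the middle group. Lemmas~\ref{Retract} and~\ref{Linking} now give $\tH_{n-1}(\Delta;\ZZ)=\ZZ Wb$.

Pairing $u$ with $s_ju$ shows that $b\in(1-r_j)\ZZ W$, and so $a_jb=0$. Hence $x\mapsto xb$ induces a surjection
\[\tH^{n-1}(\Delta;\ZZ)=\ZZ W\Big/\sum_j\ZZ Wa_j\ \longrightarrow\ \tH_{n-1}(\Delta;\ZZ).\]
Alexander duality also gives $\tH^{n-1}(K')\cong\tH_{n-1}(\Omega\diff K')\cong\tH_{n-1}(K)$. The source and target are therefore isomorphic finitely generated abelian groups, and the surjection is bijective.
\end{proof}

In a shelling, the chambers with $\Des(w)=I$ give a basis of the top cohomology. We obtain the exact analogue of the Solomon--Tits theorem.

\begin{corollary}
For any shelling of $\Delta$, the apartment classes $wb$ with $\Des(w)=I$ form a $\ZZ$-basis of $\tH_{n-1}(\Delta;\ZZ)$. This lattice carries a $W$-invariant unimodular bilinear form, whose value on $(gb,hb)$ is the coefficient of $g$ in $hb$.
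\end{corollary}

\begin{remark}
The duality between two pages of a Milnor fibration is classical~\cite{Milnor}; what is used here is that it can be computed on chambers. Theorem~\ref{Main}\eqref{M:Tits} passes to products of Shephard groups by taking joins. For a product of cyclic groups, $b=\prod_j(1-r_j)$, and one recovers Pham's description~\cite{Pham} of the homology of $x_1^{p_1}+\cdots+x_n^{p_n}=1$.
\end{remark}

\section{Young symmetrizers}

We now pass to type-selected subcomplexes. Identify the top chain group of $\Delta_T$ with the left ideal $\ZZ Wa_{I\diff T}$ by sending $gW_{I\diff T}$ to $ga_{I\diff T}$.

\begin{proof}[Proof of Theorem~\ref{Main}\eqref{M:Solomon}]
We claim that the top cycles of $\Delta_T$ are exactly $\ZZ Wc_T$. This is clear for $T=\varnothing$. Otherwise we argue by induction on $n-|T|$, allowing $W$ to be a product of Shephard groups. The case $T=I$ is part~\eqref{M:Tits}.

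Choose $j\notin T$ and put $I'=I\diff\{j\}$. The complex $\Delta_{T\cup\{j\}}$ arises from $\Delta_T$ by attaching one cone for each vertex $gW_{I'}$, with base $g\,\Delta(W_{I'})_T$. This gives an exact sequence
\[\bigoplus_{gW_{I'}}\tH_{|T|-1}\big(g\,\Delta(W_{I'})_T\big)\longrightarrow\tH_{|T|-1}(\Delta_T)\longrightarrow\tH_{|T|-1}(\Delta_{T\cup\{j\}}).\]
The last group vanishes because $\Delta_{T\cup\{j\}}$ is Cohen--Macaulay of dimension $|T|$. By induction, the first is generated by the translates of $b_Ta_{I'\diff T}$, and this cycle maps to $c_T$. The claim follows.

Put $N_T=\QQ Wa_{I\diff T}$, and give $\QQ W$ the inner product for which $W$ is orthonormal. Right multiplication by $a_J/|W_J|$ is orthogonal projection onto $\QQ Wa_J$. So an element of $N_T$ is a cycle if and only if it is orthogonal to $N_{T\diff\{t\}}$ for every $t\in T$. That is,
\begin{equation}\label{Complement}
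N_T=\QQ Wc_T\ \oplus\ \sum_{t\in T}N_{T\diff\{t\}}.
\end{equation}
By induction, $\QQ W=N_I$ is the sum of all $\QQ Wc_T$. By~\eqref{Hopf} and M\"obius inversion, their dimensions add up to $|W|$. The sum is therefore direct.
\end{proof}

\begin{example}
For $W=3[3]3$, the complex $\Delta$ is the M\"obius--Kantor graph and the apartments are hexagons. The symmetrizers are
\[a_I,\qquad (1-r_1)a_2,\qquad (1-r_2)a_1,\qquad 1-r_1-r_2+r_1r_2+r_2r_1-r_1r_2r_1.\]
They generate left ideals of dimensions $1,7,7,9$.
\end{example}

\section{Embedding in a building}

This section proves Theorem~\ref{Main}\eqref{M:Building}. We refer to~\cite{AB} for buildings. We first describe the polytopes of $G_{26}$ in terms of the \emph{Hessian polyhedron} $\HH$, which is the polytope of $G_{25}$. The vertices, edges, and $2$-faces of $\HH$ will be called \emph{points}, \emph{lines}, and \emph{planes}. A \emph{pencil} is an incident pair $(x,Q)$ of a point and a plane. It contains the three lines that pass through $x$ and lie in $Q$.

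\begin{lemma}\label{G26}
The vertices of $3\{3\}3\{4\}2$ are the lines of $\HH$, its edges are the pencils, and its $2$-faces are the points and the planes, with the natural incidences.
\end{lemma}

\begin{proof}
The presentation of $3[3]3[4]2$ exhibits it as $G_{25}\rtimes\langle r_3\rangle$, where $G_{25}$ has distinguished generators $r_2,\ r_1,\ r_3r_2r_3$ in this order. Take $g\in G_{25}$, corresponding to a flag $(x,l,Q)$ of $\HH$. The $W_{\{2,3\}}$-coset of $g$ or $gr_3$ records $l$, and the $W_{\{1,3\}}$-coset records $(x,Q)$. The $W_{\{1,2\}}$-coset of $g$ records $Q$, while that of $gr_3$ records $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}\eqref{M:Building}]
If $W$ is real, then $\Delta=\Sigma$. If $W=G(r,1,n)$, then $\Delta$ is the barycentric subdivision of a join of $n$ sets of $r$ points, which is already a building of type $B_n$.

Suppose that all $q_j=3$. The faces of $\PP$ are affine subspaces of $V$. Sending a face $F$ to the span of $F\times\{1\}$ embeds $\Delta$ in the building of subspaces of $V\oplus\CC$, which has type $A_n$. This covers rank $1$ and the groups $G_{25}$ and $G_{32}$.

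In particular, $\HH$ lies in projective $3$-space. Under the Klein correspondence, the lines of that space are the points of a quadric, its pencils are the lines on the quadric, and its points and planes are the planes on the quadric. By Lemma~\ref{G26}, this embeds the complex of $G_{26}$ in the flag complex of a polar space of rank $3$, a building of type $B_3$.

Finally, let $W=p_1[m]p_2$. A nontrivial element of $\langle r_1\rangle*\langle r_2\rangle$ that is trivial in $W$ has at least $2m$ syllables; see~\cite[Appendix]{Weiss} or~\cite[Prop.~4.3]{Goldman}. So $\Delta$ is a connected bipartite graph of girth at least $2m$ in which all degrees are at least $2$. Tits's free construction~\cite[\S1.3]{VM}, which repeatedly joins vertices at distance $m+1$ by new paths of length $m-1$, embeds it in a generalized $m$-gon.

In each case, let $\delta(g)\in\Wb$ be the Weyl distance in the building from the chamber $1$ to the chamber $g$. Then $\delta(gW_J)\subseteq\delta(g)\Wb_J$, so we may define $\rho(gW_J)=\delta(g)\Wb_J$. A reduced word for $u$ gives a gallery of that type from $1$ to $\dot u$, whose consecutive chambers are distinct. Hence $\delta(\dot u)=u$, that is, $\rho\circ\iota=\mathrm{id}$.

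Likewise $g$ and $g\dot w_0$ are opposite in the building, and the $|\Wb|$ distinct chambers $g\dot u$ lie on minimal galleries between them. These chambers therefore make up the unique apartment of the building that contains both.
\end{proof}

\section{Regular complex polytopes are lexicographically shellable}

We prove Theorem~\ref{Main}\eqref{M:CL} by constructing recursive atom orderings, whose existence is equivalent to CL-shellability~\cite[Thm.~3.2]{BW}. The exceptional polytopes are handled by projecting them to a complex line and sweeping the resulting plane figure.

Fix an order on the vertices of a polytope. An edge through a vertex $x$ is \emph{old at $x$} if it contains a vertex earlier than $x$. Recall that the edges through $x$ are the vertices of the vertex figure at $x$. In this language, a recursive atom ordering is a \emph{good} order in the following sense. Every order is good in dimension at most $1$. In higher dimensions we require:
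\begin{enumerate}[(G1)]
\item In every face, including the polytope itself, each vertex except the first is joined by an edge to an earlier vertex of that face.
\item For every vertex $x$, the vertex figure at $x$ has a good order in which the old edges come first.
\end{enumerate}
For a polygon, only (G1) matters. A set of its vertices begins a good order if and only if it is connected, where the empty set counts as connected. So in dimension $3$, condition (G2) says that the old edges at $x$ form a connected set in the vertex figure.

\subsection{The easy cases}
Polygons have good orders because they are connected. Convex real polytopes have them by~\cite[Thm.~4.5]{BW}.

The group $G(r,1,n)$ has two polytopes. The generalized cube has vertex set $\{1,\ldots,r\}^n$, and its faces are obtained by fixing coordinates. Lexicographic order satisfies (G1). The vertex figures are simplices, for which every order is good.

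For the generalized cross-polytope (compare~\cite[\S5.2]{ORS}), any order that begins with the $n$ vertices of a facet is good. Condition (G1) is clear. At each vertex, the old edges either lie in a facet of the vertex figure or contain one, so (G2) follows by induction.

\subsection{Two sweeps of the Hessian polyhedron}
The facts on $\HH$ and the Witting polytope that we quote can be found in~\cite[Ch.~12]{Coxeter}. Put $\omega=e^{2\pi i/3}$ and $\zeta=e^{\pi i/3}$. The $27$ points of $\HH$ are
\[(0,\omega^a,-\omega^b),\qquad(-\omega^b,0,\omega^a),\qquad(\omega^a,-\omega^b,0).\]
Two points are joined when their inner product is $-\omega$ or $-\omega^2$. Each line is an equilateral triangle of side $\sqrt3$ and lies in three planes. The planes are the sets $\Pi(u)=\{x:\langle x,u\rangle=-1\}$, where $u$ is a point.

Every plane and every vertex figure is a M\"obius--Kantor polygon $3\{3\}3$. Its eight vertices form four \emph{opposite} pairs, symmetric about the center, and any two vertices that are not opposite are joined. Dually, each of its edges meets all the others but one. We will repeatedly use the following consequence.
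\begin{quote}
In $3\{3\}3$, a set of vertices is connected unless it is an opposite pair. An order is good unless its first two vertices are opposite.
\end{quote}

\medskip
\noindent\emph{The triangular sweep.} Fix a point $u$. The level sets of $\langle-,u\rangle$ are six classes
\[A_k=\{\omega^ku\},\qquad M_k=\Pi(\omega^ku)\qquad(k\in\ZZ/3).\]
The values $2\omega^k$ and $-\omega^k$ are the corners and the midpoints of the sides of a triangle. Call two classes \emph{neighbors} if they share one of the four small triangles in this figure. Thus the $M_k$ are mutual neighbors, and $A_k$ is a neighbor of $M_{k\pm1}$.

By the Cauchy--Schwarz inequality, a line projects either to a single value or to a small triangle. So there are three kinds of lines:
\begin{itemize}
\item $\alpha_k$, meeting $A_k$, $M_{k+1}$, and $M_{k-1}$;
\item $\mu_k$, contained in $M_k$;
\item $\tau$, meeting $M_0$, $M_1$, and $M_2$.
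\end{itemize}
Let $\FF_k$ be the set of eight planes through $A_k$. These and the $M_k$ are all the planes.

\begin{lemma}\label{Incidence}
\begin{enumerate}[\rm(a)]
\item A plane of $\FF_k$ consists of $A_k$, an opposite point in $M_k$, one line $\mu_{k+1}$, and one line $\mu_{k-1}$. Its other lines are three $\alpha_k$ and three $\tau$.
\item A point of $M_k$ lies on three lines $\mu_k$, three lines $\tau$, and one line each of types $\alpha_{k\pm1}$. The last two are opposite in the vertex figure. The pencil of this point in a plane of $\FF_{k\pm1}$ consists of lines $\alpha_{k\pm1},\mu_k,\tau$.
\item The planes through a line $\alpha_k$ all belong to $\FF_k$. A line $\mu_k$ lies in $M_k$ and in one plane of each of $\FF_{k\pm1}$. A line $\tau$ lies in one plane of each $\FF_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The planes of $\FF_k$ are the $\Pi(y)$ with $y\in M_k$, so they miss $A_{k\pm1}$. In such a plane, the three lines through $A_k$ account for three points in each of $M_{k\pm1}$. The remaining point is not joined to $A_k$, so it lies in $M_k$, and its three lines must have type $\tau$. The three points in $M_{k+1}$ lie on the intersection of two planes, and two of them are joined. They therefore form a line, and the same holds in $M_{k-1}$. This proves~(a).

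For~(b), count the eight lines through the point and use~(a). No plane contains both $A_{k+1}$ and $A_{k-1}$. For~(c), use~(a) and the fact that a line and a point off it lie in at most one plane.
\end{proof}

\begin{lemma}\label{Triangular}
List the six classes so that each after the first is a neighbor of an earlier one, and give each $M_k$ a good order. The resulting order on $\HH$ is good.
\end{lemma}

\begin{proof}
Each point is joined to some point in every neighboring class. So (G1) holds for $\HH$ itself, and it holds for the $M_k$ by assumption.

Consider a plane of $\FF_k$. If its first point is in $M_{k\pm1}$, then its second is on the same line. Otherwise its first point is in $A_k$ or $M_k$. The class $A_k$ either comes first and is immediately followed by one of $M_{k\pm1}$, or comes after one of them. So the second point of the plane is in $M_{k\pm1}$. In either case the first two points are not opposite.

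For (G2), note that at $A_k$ either all lines are old or none is. Let $x\in M_k$. If another $M_j$ precedes $M_k$, then the three lines $\tau$ at $x$ are old, so the old lines are connected. Otherwise at most one class precedes $M_k$. The old lines are then among one line $\alpha_{k\pm1}$ and the three lines $\mu_k$, and no two of these are opposite.
\end{proof}

\noindent\emph{The hexagonal sweep.} The level sets of the first coordinate are
\[Y=\{x:x_1=0\},\qquad D_j=\{x:x_1=\zeta^j\}\qquad(j\in\ZZ/6).\]
The following facts can be read from the coordinates.
\begin{itemize}
\item Each $D_j$ is a line. Each of its points is joined to all of $D_{j\pm1}$ and to six points of $Y$. Each point of $Y$ is joined to two points of every $D_j$.
\item For $u\in Y$, the plane $\Pi(u)$ has one point in every $D_j$ and two in $Y$.
\item For $u\in D_{j+3}$, the plane $\Pi(u)$ consists of $D_j$, a line in $Y$, and an opposite pair with one point in each of $D_{j\pm1}$.
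\end{itemize}

\begin{lemma}\label{Hexagonal}
An order on $\HH$ that begins with the classes $D_j,D_{j+1},D_{j-1},Y$ is good. An order that begins with $D_j,D_{j+1},Y$ satisfies {\rm(G1)}. In both cases the order within each class, and after $Y$, is arbitrary.
\end{lemma}

\begin{proof}
Condition (G1) for $\HH$ itself follows from the first fact. A plane $\Pi(u)$ with $u\in Y$ begins with joined points of $D_j$ and $D_{j+1}$.

Now take a plane containing $D_k$. If its first point is in $D_k$ or $Y$, then its second is on the same line. Suppose that its first point is in $D_{k\pm1}$. The opposite point precedes $Y$ only if $k=j$, and in that case $D_k$ would have come first. So the first two points are never opposite.

It remains to check (G2) for the first order. A point of $D_j$ has at most one old line. A point of $D_{j\pm1}$ is joined to $D_j$ by three different lines. Every later point is joined to at least six earlier points, and so it too has at least three old lines.
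\end{proof}

\subsection{The polytopes of $G_{26}$}
We use Lemmas~\ref{G26} and~\ref{Incidence} throughout this subsection.

\begin{proposition}\label{Lines}
The polyhedron $3\{3\}3\{4\}2$ has a good order.
\end{proposition}

\begin{proof}
List the lines of $\HH$ by type, as
\[\alpha_0,\ \mu_1,\ \mu_2,\ \tau,\ \alpha_1,\ \alpha_2,\ \mu_0.\]
Within each type $\alpha_k$ or $\mu_k$, begin with two lines that lie in a common pencil. This gives (G1) for the $2$-faces indexed by the points $A_k$ and the planes $M_k$. For the other $2$-faces, the first two lines have the following types, and in each case they lie in a common pencil:
\[\begin{array}{ccc|ccc}
x\in M_0&x\in M_1&x\in M_2&Q\in\FF_0&Q\in\FF_1&Q\in\FF_2\\ \hline
\tau,\tau&\alpha_0,\mu_1&\alpha_0,\mu_2&\alpha_0,\alpha_0&\mu_2,\tau&\mu_1,\tau
\end{array}\]

The vertex figure at a line $l$ is the $3\times3$ array of pencils $(x,Q)$ containing $l$. Rows are indexed by points and columns by planes, and two cells are joined if they share a row or a column. We show that the old cells are connected, and that there is at least one unless $l$ is first. This gives (G2) and the rest of (G1).

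For $l$ of type $\alpha_0$, the old cells lie in the row $A_0$, and there is one unless $l$ is first. For type $\mu_1$ or $\mu_2$, the whole column of the plane in $\FF_0$ is old. For type $\mu_0$, the whole column of the plane in $\FF_1$ is old. For type $\alpha_1$ or $\alpha_2$, the whole row of the point in $M_2$ or $M_1$, respectively, is old.

Finally, let $l$ have type $\tau$, with points $x_k\in M_k$ and planes $Q_k\in\FF_k$. The cells
\[(x_1,Q_2),\quad(x_1,Q_0),\quad(x_2,Q_0),\quad(x_2,Q_1)\]
contain lines of types $\mu_1,\alpha_0,\alpha_0,\mu_2$, so they are old. They form a path that meets every column, and hence the old cells are connected.
\end{proof}

\begin{proposition}\label{PointsPlanes}
The polyhedron $2\{4\}3\{3\}3$ has a good order.
\end{proposition}

\begin{proof}
This is the dual polyhedron. Its vertices are the points and planes of $\HH$, joined when incident. Each line of $\HH$ gives a $2$-face, namely the complete bipartite graph on its three points and three planes. Condition (G1) for this face says that its first two vertices are a point and a plane, in either order.

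For a line $l\subset M_0$, let $Q_1(l)\in\FF_1$ and $Q_2(l)\in\FF_2$ be its other two planes. These planes exhaust $\FF_1$ and $\FF_2$. Choose a good order $m_1,\ldots,m_8$ of $M_0$ and two distinct lines $l_1,l_2\subset M_0$ through $m_1$. List the vertices as follows:
\begin{enumerate}[(1)]
\item the point $A_0$, the planes of $\FF_0$, the points of $M_1$, and the points of $M_2$;
\item the planes $Q_1(l_1)$ and $Q_2(l_2)$;
\item for $k=1,\ldots,8$, the point $m_k$, followed by those planes $Q_1(l),Q_2(l)$ with $m_k\in l$ that are not yet listed;
\item the points $A_1,A_2$ and the planes $M_0,M_1,M_2$.
\end{enumerate}
Each $m_k$ is preceded by a plane of $\FF_1$ through it and by a plane of $\FF_2$ through it. For $k=1$ this is step~(2). For $k>1$ it holds because $m_k$ is joined to an earlier point of $M_0$.

Lines of types $\alpha_0,\mu_1,\mu_2,\tau$ receive their first two vertices in step~(1), and these are a point and a plane. A line $\alpha_1$ begins with its point in $M_2$. The plane of $\FF_1$ just found through its point in $M_0$ contains the line, so the second vertex is a plane. Type $\alpha_2$ is symmetric. The lines $l_1,l_2$ begin with a plane followed by $m_1$, and the other lines $\mu_0$ begin with a point followed by a plane.

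The vertex figures are copies of $3\{3\}3$. A plane of $\FF_0$ is joined to exactly one earlier vertex. A point of $M_1$ or $M_2$ is joined to three, and a plane of $\FF_1$ or $\FF_2$ to at least four. A point of $M_0$ is joined to an earlier plane in each $\FF_k$, and a vertex in step~(4) is joined to eight earlier vertices. No vertex has exactly two old edges, and only $A_0$ has none. This gives (G2) and the rest of (G1).
\end{proof}

\subsection{The Witting polytope}
The vertex set $\Phi$ of the polytope of $G_{32}$ consists of the $240$ vectors of squared length $3$ in the Eisenstein lattice $E_8$. We need these facts about it.
\begin{itemize}
\item Let $u\in\Phi$. On $\Phi$, the form $\langle-,u\rangle/\sqrt{-3}$ takes the value $0$ at $72$ vertices, each value $\zeta^j$ at $27$ vertices, and each value $\zeta^j+\zeta^{j+1}$ at one vertex.
\item The $72$ vertices are roots of the reflections in the stabilizer $G_{25}$ of $u$. Each set of $27$ is a facet, said to have \emph{normal} $u$, and every facet arises in this way.
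\item A facet with normal $u$ is a similar copy of $\HH$ in a translate of $u^\perp$, centered on $\CC u$, with symmetry group the stabilizer of $u$. The same is true of the vertex figure at $u$, when each edge is represented by its center.
\item An edge is an equilateral triangle. Its sides belong to $\Phi$ and are neither parallel nor orthogonal to its vertices.
\end{itemize}

Fix $x_0\in\Phi$ and put $z=\langle-,x_0\rangle/\sqrt{-3}$. Denote the thirteen level sets of $z$ on $\Phi$ by
\[Z=z^{-1}(0),\qquad E_j=z^{-1}(\zeta^j),\qquad L_j=z^{-1}(\zeta^j+\zeta^{j+1})\qquad(j\in\ZZ/6).\]
The values form a six-pointed star. An edge projects to a single value or to an equilateral triangle of side $1$ or $\sqrt3$. Side $\sqrt3$ occurs only if the edge is parallel to $x_0$.

\begin{lemma}\label{Sections}
On the vertex figure at $u$ and on a facet with normal $u$, the level sets of $z$ are those of a triangular sweep if $u\in E_j$, and those of a hexagonal sweep if $u\in Z$. The values of $z$ form a figure similar to that of the sweep.
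\end{lemma}

\begin{proof}
On $u^\perp$, the form $z$ is a multiple of the inner product with the projection of $x_0$. If $u\in Z$, this projection is a root of $G_{25}$, and all roots of $G_{25}$ are conjugate to multiples of the first coordinate vector. If $u\in E_j$, then $x_0$ is a vertex of a facet with normal $u$. Its projection thus spans one of the nine lines whose pointwise stabilizer in $G_{25}$ is $3[3]3$. These are the lines spanned by the points of $\HH$.
\end{proof}

\begin{proposition}\label{Witting}
List the level sets as
\[L_0,\ E_0,\ E_1,\ Z,\ E_2,\ E_3,\ E_4,\ E_5,\ L_1,\ldots,L_5.\]
Give each facet $E_j$ a good order, and order $Z$ by a generic real linear function. The resulting order on the Witting polytope is good.
\end{proposition}

\begin{proof}
We first check (G2) at a vertex $x$.

If $x\in L_j$, then every edge at $x$ meets $E_j$ and $E_{j+1}$. No edge is old when $j=0$, and all are old otherwise.

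Suppose that $x\in Z$. No edge at $x$ is parallel to $x_0$. So an edge either lies in $Z$ or meets $Z,E_j,E_{j+1}$ for some $j$. By Lemma~\ref{Sections}, these seven possibilities are the classes $Y$ and $D_j$ of a hexagonal sweep. The old edges are $D_{-1},D_0,D_1$ and part of $Y$. Lemma~\ref{Hexagonal} gives a good order that begins with them.

Suppose that $x\in E_j$. The star contains just six possible images of an edge at $x$:
\[\begin{array}{c|c|c}
\text{class}&\text{level sets met}&\zeta^{-j}z(\text{center})\\ \hline
m^0&E_j&1\\
m^\pm&E_j,\ E_{j\pm1},\ Z&(1+\zeta^{\pm1})/3\\
a^+&E_j,\ E_{j+1},\ L_j&2(1+\zeta)/3\\
a^-&E_j,\ E_{j-1},\ L_{j-1}&2(1+\zeta^{-1})/3\\
a^0&E_j,\ E_{j+2},\ E_{j+4}&0
\end{array}\]
By Lemma~\ref{Sections}, these are the classes of a triangular sweep, with corners $a^0,a^\pm$ and midpoints $m^0,m^\pm$. The corner $a^\pm$ is a neighbor of $m^0$ and $m^\pm$, while $a^0$ is a neighbor of $m^+$ and $m^-$.

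The class $m^0$ is the vertex figure of $x$ in $E_j$. Its old part is connected because $E_j$ has a good order. The other old edges are:
\begin{itemize}
\item $a^+$, if $j=0$;
\item $a^-$ and $m^-$, if $j=1$;
\item $m^+$, $m^-$, and some of the corners, if $2\le j\le5$.
\end{itemize}
List these classes in the order shown, then $m^0$ with its old part first, then the remaining midpoints and the remaining corners. Lemma~\ref{Triangular} applies and gives (G2).

We have also seen that every vertex except $L_0$ has an old edge, which is (G1) for the whole polytope. Every other face lies in a facet. So it suffices to show that the induced order on each facet satisfies (G1). Let the facet have normal $u$. If $u$ is parallel to $x_0$, then the facet is some $E_j$, and its order is good.

If $u\in Z$, then the facet has a hexagonal sweep centered at $z=0$. Each class $D_j$ has three points, so these classes lie in the six sets $E_j$. The induced order begins with two consecutive classes $D_j$ followed by $Y$. Lemma~\ref{Hexagonal} applies.

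If $u\in E_j$, then the facet has a triangular sweep, whose small triangles are images of edges. Their side is $1$, since the star contains no equilateral triangle of side $2\sqrt3$. The central triangle cannot be $L_k,E_k,E_{k+1}$, as that would require a corner at $2\zeta^k$. So for some $k$ the midpoints are $Z,E_k,E_{k+1}$ and the corners are $L_k,E_{k-1},E_{k+2}$.

In the induced order, each of these six classes after the first is a neighbor of an earlier one. Indeed, $E_0,E_1,Z$ are at mutual distance $1$, and $L_0$ occurs only together with its neighbor $E_0$. Every later class $E_i$ is a neighbor of $Z$, and a later $L_k$ is a neighbor of $E_k$.

Each midpoint class is a polygon inside some $E_i$ or inside $Z$. In the first case its order is good by (G1) for $E_i$. In the second case it is ordered by a linear function, so the vertex opposite its first vertex comes last, and again the order is good. Lemma~\ref{Triangular} completes the proof.
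\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}\eqref{M:CL}]
The polytopes of $G_{25}$ and $G_{32}$ are self-dual. Thus the easy cases, Lemma~\ref{Triangular}, and Propositions~\ref{Lines}, \ref{PointsPlanes}, and~\ref{Witting} exhaust the classification.
\end{proof}

\section{Length and the coinvariant algebra}

In a Coxeter group, the length of $w$ is the degree of the Schubert polynomial of $w$. We extend this description to Shephard groups. The ingredients are the Garsia--Stanton basis of a shelling~\cite{GS} and the standard filtration of the functions on an orbit by degree.

Fix a shelling of $\Delta$ and a vector $v\in V^\circ$. For $P\in S$, put
\[\ev(P)=\sum_{g\in W}P(g^{-1}v)\,g,\qquad F_k=\ev(S_{\le k})\subseteq\CC W.\]
Since $\ev(hP)=\ev(P)h^{-1}$, each $F_k$ is a right ideal. The orbit $Wv$ is cut out by the polynomials $f_i-f_i(v)$, where the $f_i$ are basic invariants. Their leading forms generate an ideal of codimension $|W|$. Hence $F_k=\CC W$ for large $k$, and $\ev$ induces an isomorphism
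\begin{equation}\label{Graded}
(S/S_+^W)_k\cong F_k/F_{k-1}.
\end{equation}

Put $\varphi_w=wa_{I\diff\Des(w)}$. This is the sum of the elements of a coset whose first element is $w$. Write $x\prec w$ if $\Des(x)\subsetneq\Des(w)$, or if $\Des(x)=\Des(w)$ and $x$ comes after $w$ in the shelling.

\begin{definition}\label{Def:Length}
The \emph{length} $\ell(w)$ is the least degree of a polynomial $P$ such that
\[\ev(P)\in\varphi_w+\Span\{\varphi_x:x\prec w\}.\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{Main}\eqref{M:Eul}]
In this proof let $N_T=\CC Wa_{I\diff T}$. The elements $w$ with $\Des(w)\subseteq T$ are exactly the first elements of the cosets of $W_{I\diff T}$. So the corresponding $\varphi_w$ form a basis of $N_T$, by triangularity. It follows that the $\varphi_w$ with $\Des(w)=T$ give a basis of
\[X_T=N_T\Big/\sum_{t\in T}N_{T\diff\{t\}}.\]
By~\eqref{Complement}, this left module is isomorphic to $\chi^T$.

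Write $F_k=e_k\CC W$ with $e_k$ idempotent. Then $F_k\cap N_T=e_kN_T$, and its image in $X_T$ is $e_kX_T$. Suppose that $\Des(w)=T$. By definition, $\ell(w)\le k$ if and only if $w$ is the earliest index in the expansion of some nonzero element of $e_kX_T$. Gaussian elimination shows that there are $\dim e_kX_T$ such indices.

The space $e_kN_J$ consists of the right $W_{I\diff J}$-invariants of $F_k$. So \eqref{Hopf}, \eqref{Graded}, and Frobenius reciprocity give
\begin{align*}
\#\{w:\Des(w)=T,\ \ell(w)\le k\}&=\sum_{J\subseteq T}(-1)^{|T\diff J|}\dim e_kN_J\\
&=\sum_{i\le k}\big\langle\chi^T,(S/S_+^W)_i\big\rangle.
\end{align*}
This is the asserted identity.

Now let $W$ be real, with a shelling that extends Bruhat order. Then $\Des$ is the usual right descent set. Choose $P_{w_0}$ of degree at most $\ell_0(w_0)$ with $\ev(P_{w_0})=w_0$. Using the divided difference operators, put $P_w=\partial_{w^{-1}w_0}P_{w_0}$, which has degree at most $\ell_0(w)$. Whenever $ws_j>w$ we have $P_w=\partial_jP_{ws_j}$, so $P_w$ is fixed by $s_j$. Thus $\ev(P_w)\in N_{\Des(w)}$.

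The coefficient of $g$ in $\ev(\partial_jP)$ is a nonzero multiple of the difference of the coefficients of $g$ and $gs_j$ in $\ev(P)$. By downward induction and the lifting property, $\ev(P_w)$ is supported on $\{g:g\ge w\}$ and has nonzero coefficient at $w$. A multiple of $P_w$ is therefore admissible in Definition~\ref{Def:Length}, and $\ell(w)\le\ell_0(w)$. Both statistics are distributed as the degrees in $S/S_+^W$, so they are equal.
\end{proof}

The polynomials in Definition~\ref{Def:Length} share a useful property of Schubert polynomials.

\begin{corollary}
There are homogeneous polynomials $H_w$ of degree $\ell(w)$ such that, for every $J\subseteq I$, the set $\{H_w:\Des(w)\cap J=\varnothing\}$ is a basis of $S^{W_J}$ over $S^W$.
\end{corollary}

\begin{proof}
Take $P_w$ of degree $\ell(w)$ as in Definition~\ref{Def:Length}. Averaging over $W_{I\diff\Des(w)}$ does not change $\ev(P_w)$, so we may assume that $P_w$ is invariant under that group. Let $H_w$ be its leading form.

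Put $T=I\diff J$. The elements $\ev(P_w)$ with $\Des(w)\subseteq T$ form a basis of $N_T$, by triangularity. By the count above, those with $\ell(w)\le k$ form a basis of $F_k\cap N_T$. By~\eqref{Graded}, the corresponding $H_w$ give a basis of $(S/S_+^W)^{W_J}$. The graded Nakayama lemma finishes the proof, since $S^{W_J}$ is free over $S^W$.
\end{proof}

\section{Remarks and questions}

\subsection{The nature of the length function}
The function $\ell$ is a degree of interpolation, and in general it depends on the choices made. Word length in the distinguished generators cannot take its place. For $3[3]3$, the coinvariant algebra has Hilbert series $1+2q+3q^2+\cdots$. There are four elements of length $2$ with respect to positive words, and four of length $1$ if inverses are allowed as letters.

\begin{question}
Can the shelling and the vector $v$ be chosen so that $\ell(w)$ has a direct combinatorial description for every Shephard group?
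\end{question}

\subsection{Uniformity}
The apartments are defined uniformly, but the ambient building and the shelling were found using the classification. The exceptional shellings all come from sweeping a projection to a complex line, which suggests that a common construction may exist.

\begin{question}
Can the retraction $\rho$, or a shelling of $\Delta$, be constructed directly from the pair $K,K'\subset S^{2n-1}$?
\end{question}

\end{document}
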